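\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\cT}{\mathcal T_n}
\newcommand{\cTb}{\overline{\mathcal T}_n}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
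\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\crad}{\operatorname{crad}}
\newcommand{\gap}{\operatorname{gap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multiradial Schramm-Loewner evolution:\\ Large deviations in optimal topologies and the escape exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abuzaid, Healey, and Peltola proved an infinite-time large deviation principle for multiradial $\SLE_\kappa$, as $\kappa\to0$, in the uniform metric. We determine exactly to which weighted H\"older norms it extends: it holds whenever the norm of the curves is finite. In particular, it holds in $p$-variation for every $p>1$. We allow spiraling and coinciding starting points. To prove optimality, we compute the exponent of the probability that the curves escape from their common target. For $n$ curves without spiral it equals $2(n+1)/\kappa$. As a consequence, the curves are transient for all $\kappa<8$, and we find their almost sure rate of convergence to the target.
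\end{abstract}

\tableofcontents

\section{Introduction}

The starting point of this article is the large deviation principle (LDP) for $n$-radial $\SLE_\kappa$, as $\kappa\to0+$, due to Abuzaid, Healey, and Peltola~\cite[Theorem~1.1]{AHP26}. It concerns the whole curves, in the common capacity parameterization and in the uniform metric. Independently, Chen, Huang, and Wu~\cite{CHW26} proved an LDP that allows a spiral, again in the uniform metric, with each curve parameterized by its own capacity. Both works build on~\cite{PW24,Gus22,AHP24,AP25}.

Roughly, an LDP says that the curves lie near a given $\bg$ with probability about $\exp(-J(\bg)/\kappa)$. The finer the meaning of ``near'', the stronger the statement. The uniform metric is coarse in two ways. It does not control increments. It also hardly sees late times, because at time $t$ the curves are at distance about $e^{-nt}$ from their target. We refine the topology in both directions, and we show that the result cannot be improved within the scale of weighted moduli of continuity (Theorem~\ref{thm:LDP}). The obstruction at infinite time is measured by the escape exponent, which we compute (Theorem~\ref{thm:escape}).

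\subsection{Setup and the LDP}

Fix $n\ge1$ and a spiraling rate $\mu\in\bR$. Let $\cT=\{\bt\in\bR^n:\theta^1<\dots<\theta^n<\theta^1+2\pi\}$. A \emph{driver} is a continuous path $\bt\colon[0,\infty)\to\cTb$. It defines conformal maps $g_t\colon\Omega_t\to\bD$, with $g_t(0)=0$ and $g_t'(0)=e^{nt}$, through the Loewner equation
\[
\partial_tg_t(\zeta)=g_t(\zeta)\sum_{k=1}^n\frac{e^{\ii\theta^k_t}+g_t(\zeta)}{e^{\ii\theta^k_t}-g_t(\zeta)},\qquad g_0(\zeta)=\zeta .
\]
Set $f_t(w)=g_t^{-1}(e^{\ii w})$ for $w\in\bH$. We say that $\bt$ has \emph{trace} $\bg=(\gamma^1,\dots,\gamma^n)$ if $f_t(\theta^j_t+\ii y)\to\gamma^j(t)$ as $y\downarrow0$, locally uniformly in $t$. The \emph{$n$-radial $\SLE_\kappa$} with spiral $\mu$, started at $\bt_0\in\cTb$, is the trace of the solution to
\begin{equation}\label{eq:SDE}
\ud\bt_t=\big(b(\bt_t)+\mu\one\big)\ud t+\sqrt\kappa\ud W_t,\qquad b_j(\bt)=2\sum_{i\ne j}\cot\Big(\frac{\theta^j-\theta^i}2\Big),
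\end{equation}
where $W$ is a standard Brownian motion in $\bR^n$ and $\one=(1,\dots,1)$. For $\kappa\le4$ and $\bt_0\in\cT$, this is the process of~\cite{HL21,HPW25} in the common parameterization. We show below that the trace exists for all $\kappa<8$ and all $\bt_0\in\cTb$. Its law is denoted by $\PP^\kappa$.

The rate function is the multiradial Loewner energy
\[
J(\bg)=\frac12\int_0^\infty\big|\dot\bt_t-b(\bt_t)-\mu\one\big|^2\ud t
\]
if $\bg$ is the trace of a locally absolutely continuous driver that starts at $\bt_0$ and lies in $\cT$ at positive times. Otherwise $J(\bg)=\infty$. The driver is determined by the trace (Lemma~\ref{lem:trace}).

Near time zero the curves grow like $\sqrt t$, so we measure time increments by
\[
\delta(s,t)=\frac{t-s}{\ell_t},\qquad \ell_t=\min(\sqrt t,1).
\]
This equals $t-s$ if $t\ge1$, and is comparable to $\sqrt t-\sqrt s$ if $t\le1$. Write $|\bg(t)|=\max_j|\gamma^j(t)|$. Given a non-increasing weight $\varphi\colon[0,\infty)\to(0,\infty)$ and a non-decreasing modulus $\omega\colon(0,1]\to(0,\infty)$, let $\mathcal C_{\varphi,\omega}$ be the space of continuous $\bg\colon[0,\infty)\to\bC^n$ with finite norm
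\[
\|\bg\|_{\varphi,\omega}=\sup_{t\ge0}\varphi(t)e^{nt}|\bg(t)|+\sup_{0<t-s\le1}\varphi(t)e^{nt}\,\frac{|\bg(t)-\bg(s)|}{\omega(\delta(s,t))}.
\]

\begin{thm}\label{thm:LDP}
Fix $n\ge1$, $\mu\in\bR$, and $\bt_0\in\cTb$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There are $\eps_*,C>0$ such that $\varphi(t)\le C(1+t)^{-\eps_*}$ and $\omega(\delta)\ge C^{-1}\delta^{1-\eps_*}$ for all $t$ and $\delta$.
\item For all small $\kappa$, the law $\PP^\kappa$ is carried by $\mathcal C_{\varphi,\omega}$, and these laws satisfy an LDP with good rate function $J$: for every open $O$ and closed $F$ in $\mathcal C_{\varphi,\omega}$,
\[
\liminf_{\kappa\to0+}\kappa\log\PP^\kappa[O]\ge-\inf_OJ,\qquad \limsup_{\kappa\to0+}\kappa\log\PP^\kappa[F]\le-\inf_FJ .
\]
\item $\PP^\kappa[\|\bg\|_{\varphi,\omega}<\infty]>0$ for some $\kappa\in(0,4]$.
\end{enumerate}
Under {\upshape(i)}, statement {\upshape(ii)} also holds with starting points $\bt_0^\kappa\to\bt_0$.
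\end{thm}

The uniform metric corresponds to $\varphi(t)=e^{-nt}$ and $\omega\equiv1$. If $\mu=0$ and $\bt_0\in\cT$, the simple multichords have full measure and include all finite-energy traces~\cite{HL21,AHP24}. Restricting to them recovers \cite[Theorem~1.1]{AHP26}. The following cases appear to be new even for one curve.

\begin{cor}\label{cor:LDP}
The LDP holds for the uniform norm supplemented by any of the following:
\begin{enumerate}[\upshape(a)]
\item the norm $\sup_t(1+t)^{-\eps}e^{nt}|\bg(t)|$, for any $\eps>0$;
\item the $\alpha$-H\"older seminorm on $[0,\infty)$ for $\alpha<1/2$, or on $[t_0,\infty)$ for $\alpha<1$ and $t_0>0$;
\item the $p$-variation seminorm on $[0,\infty)$, for any $p>1$.
\end{enumerate}
\end{cor}

\subsection{The escape exponent}

Theorem~\ref{thm:LDP} excludes the weight $\varphi\equiv1$. The reason is that the curves make arbitrarily large excursions away from the origin, relative to the scale $e^{-nt}$. These are governed by the exponent
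\[
\xi=\frac{2(n+1)}{\kappa}\Big(1+\frac{\mu^2}{(n+2)^2}\Big).
\]

\begin{thm}\label{thm:escape}
Fix $\kappa\in(0,8)$. The trace exists almost surely. For each $\eps>0$ there are $c,C>0$ such that, for all $\bt_0\in\cTb$, $T\ge0$, and $1\le R\le e^{n(T-1)}/8$,
\begin{equation}\label{eq:escape}
c\,R^{-\xi}\le\PP^\kappa\Big[\sup_{t\ge T}|\bg(t)|\ge Re^{-nT}\Big]\le C\,R^{-\xi+\eps}.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{eq:rate}
\lim_{T\to\infty}\frac{\log\max_{t\le T}e^{nt}|\bg(t)|}{\log T}=\frac1\xi .
\end{equation}
In particular, $\bg(t)\to\boldsymbol0$ almost surely.
\end{thm}

In \cite[Section~4.2]{AHP26}, an upper bound with the smaller exponent $(8-\kappa)/(2\kappa)$ is obtained for $\mu=0$ and $\kappa\le8/3$. That exponent comes from the single-curve estimates of~\cite{FL15,AP25}. Transience was known for one curve and $\kappa<8$~\cite{Law13,FL15}, and for several curves and $\kappa\le4$~\cite{HPW25}. For the existence of traces in the chordal setting, see~\cite{KK20}. When $\mu=0$, we have $\xi=x_{n+2}-x_n$, where $x_m=(4m^2-(4-\kappa)^2)/(8\kappa)$ are the $m$-leg exponents of the physics literature~\cite{Dup04}. This is the value one would predict, since an excursion adds two crossings of an annulus. We do not remove the $\eps$ in~\eqref{eq:escape}, and we do not treat $\kappa\ge8$.

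The proofs use neither the Brownian loop measure nor earlier LDPs for SLE. We estimate $f_t'$ by following the forward Loewner flow from all points at once, an idea taken from Yuan's work on one chordal curve~\cite{Yua21}. The observables in Section~\ref{sec:flow} are multi-slit versions of the usual one-point martingales~\cite{RS05,SW05}. Section~\ref{sec:small} proves derivative estimates for small $\kappa$, uniformly in time and in $\bt_0$. Section~\ref{sec:escape} proves Theorem~\ref{thm:escape}. In Section~\ref{sec:LDP}, we deduce Theorem~\ref{thm:LDP} from Schilder's theorem.

\section{The Loewner flow and its observables}\label{sec:flow}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $\bt_0$.

\subsection{Mapping-out functions and traces}

Fix a driver. Define $h_t$ by $e^{\ii h_t(z)}=g_t(e^{\ii z})$ and $h_0(z)=z$. For $z\in\bH$ and $t$ less than the swallowing time $\tau_z$, write
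\begin{gather*}
Z_t=h_t(z),\qquad Y_t=\Im Z_t,\qquad S_t=\sinh Y_t,\qquad X_k=\Re Z_t-\theta^k_t,\\
D_k=\cosh Y-\cos X_k,\qquad G_k=\frac{\sin X_k}{D_k},\qquad H_k=\frac{S}{D_k},\\
A_t=\int_0^t|G|^2\ud s,\qquad B_t=\int_0^t|H|^2\ud s .
\end{gather*}
Here $G,H\in\bR^n$, and $|\cdot|$ is the Euclidean norm. With $c_k=\cot((Z-\theta^k)/2)=G_k-\ii H_k$, the Loewner equation reads $\partial_tZ=\sum_kc_k$. We have
\begin{equation}\label{eq:GH}
1+G_k^2+H_k^2=\frac{2\cosh Y}{D_k},\qquad \partial_t\log S=-\sum_k\frac{\cosh Y}{D_k}=-\tfrac12\big(n+|G|^2+|H|^2\big).
\end{equation}
Also, $\partial_t\log|h_t'|=-\frac12(n+|G|^2-|H|^2)$. It follows that
\begin{align}
|f_t'(Z_t)|&=\frac{e^{-Y_0}}{|h_t'(z)|}=e^{-Y_0}\frac{S_t}{S_0}\,e^{nt+A_t},\label{eq:der}\\
\crad(e^{\ii z},\Omega_t)&=2S_t|f_t'(Z_t)|=(1-e^{-2Y_0})\,e^{-B_t},\label{eq:crad}
\end{align}
where $\crad$ is the conformal radius. Since $|c_k|\le\coth(Y/2)$, for $s\le t$ we have
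\begin{equation}\label{eq:height}
|\partial_tZ|\le n\coth(Y/2),\qquad \cosh(Y_s/2)\le e^{n(t-s)/2}\cosh(Y_t/2).
\end{equation}
In particular, $Y_t\le Y_s\le C(Y_t+\sqrt{t-s})$ whenever $t-s\le1$ and $Y_t\le2$.

Koebe's theorems~\cite[Chapter~1]{Pom92} give
\begin{equation}\label{eq:Koebe}
\frac{|\zeta|}4\le e^{nt}|g_t^{-1}(\zeta)|\le\frac{|\zeta|}{(1-|\zeta|)^2},\qquad e^{nt}|(g_t^{-1})'(\zeta)|\le\frac2{(1-|\zeta|)^3}.
\end{equation}
They also give the \emph{distortion estimate} $|f_t'(w')|\le Ce^{Cd}|f_t'(w)|$ for points $w,w'\in\bH$ of bounded height at hyperbolic distance $d$.

If the shifted driver $\bt_{s+\cdot}$ has trace $\boldsymbol\eta$, then
\begin{equation}\label{eq:shift}
\gamma^j(s+t)=g_s^{-1}(\eta^j(t))\qquad\text{whenever }\eta^j(t)\in\bD .
\end{equation}

The next lemma adapts \cite[Theorem~4.1]{RS05} to several slits.

\begin{lem}\label{lem:trace}
Suppose that $\bt$ has trace $\bg$. Let $p\in\bD\setminus\Omega_t$ lie on the boundary of a disk contained in $\Omega_t$, and let $s\le t$ be its swallowing time. Then $p=\gamma^j(s)$ for some $j$. Consequently, $\Omega_t$ is the component of $\bD\setminus\bg[0,t]$ containing $0$, and $\bt$ is determined by $\bg$ and $\bt_0$.
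\end{lem}

\begin{proof}
The radius of the disk ending at $p$ is a path in $\Omega_s$. Its image under $g_s$ ends at a point $e^{\ii x}$ of the circle~\cite[Proposition~2.14]{Pom92}. Suppose that $e^{\ii x}$ is none of the $e^{\ii\theta^j_s}$. Then the Loewner equation is regular near $(s,e^{\ii x})$ and preserves the circle. So for $s'<s$ close to $s$, we have $|g_{s'}|\to1$ along the radius. This contradicts $p\in\Omega_{s'}$. Hence $e^{\ii x}=e^{\ii\theta^j_s}$ for some $j$, and $p=\gamma^j(s)$ by Lindel\"of's theorem~\cite[Corollary~2.17]{Pom92}.

Such points $p$ are dense in $\partial\Omega_t\cap\bD$, and $\bg[0,t]$ is compact and disjoint from $\Omega_t$. This identifies $\Omega_t$, and hence $g_t$. The Loewner equation then determines the points $e^{\ii\theta_t^k}$ with multiplicities. Their ordering and continuity determine $\bt$.
\end{proof}

\subsection{Multiradial Schramm-Loewner evolution}

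\begin{thmA}[C\'epa and L\'epingle~\cite{CL01}]
For each $\kappa>0$ and $\bt_0\in\cTb$, equation~\eqref{eq:SDE} has a unique strong solution in $\cTb$ for which $b(\bt_t)$ is locally integrable in $t$.
\end{thmA}

The term $\mu\one$ only translates the solution by $\mu t\one$. The solution is a Markov process, with filtration denoted by $(\cF_t)$. We have $b=-2\nabla\cU$ for the convex function
\[
\cU(\bt)=-2\sum_{i<j}\log\sin\Big(\frac{\theta^j-\theta^i}2\Big)\ge0 .
\]
By convexity, the distance between two solutions with the same noise is non-increasing. By \cite[Lemma~5.1]{HL21},
\begin{equation}\label{eq:trig}
2\Delta\cU=\sum_{i\ne j}\csc^2\Big(\frac{\theta^j-\theta^i}2\Big)=|\nabla\cU|^2+\frac{n(n^2-1)}3 .
\end{equation}
Therefore
\begin{equation}\label{eq:dU}
\ud\cU=\big(-(2-\tfrac\kappa4)|\nabla\cU|^2+O(1)\big)\ud t+\sqrt\kappa\,\nabla\cU\cdot\!\ud W .
\end{equation}

Let $\kappa<8$. By~\eqref{eq:dU}, a solution started in $\cT$ stays there. Since $b(\bt_t)$ is finite for almost every $t$, every solution lies in $\cT$ at all positive times. Write $\gap(\bt)=\min_j(\theta^{j+1}-\theta^j)$, with $\theta^{n+1}=\theta^1+2\pi$. The set $\cTb$ is compact modulo translations, and solutions depend on $\bt_0$ in a $1$-Lipschitz way. Hence there is $\delta_0=\delta_0(n,\kappa)>0$ with
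\begin{equation}\label{eq:entrance}
\PP[\gap(\bt_1)\ge\delta_0]\ge\tfrac12\qquad\text{for all }\bt_0\in\cTb .
\end{equation}

Our observables are
\[
u=\sum_k\log D_k,\qquad v=u-2\log S,\qquad \psi=2\sum_k\arg\big(1-e^{\ii(Z-\theta^k)}\big)\in(-n\pi,n\pi).
\]

\begin{lem}\label{lem:Ito}
Let $m_\kappa=n(n-1)+\kappa n/4$. Then
\begin{align}
\ud u&=\big[(1-\tfrac\kappa4)(|G|^2-|H|^2)-m_\kappa-\mu\,\one\cdot G\big]\ud t-\sqrt\kappa\,G\cdot\!\ud W,\label{eq:du}\\
\ud v&=\big[(2-\tfrac\kappa4)|G|^2+\tfrac\kappa4|H|^2+n-m_\kappa-\mu\,\one\cdot G\big]\ud t-\sqrt\kappa\,G\cdot\!\ud W.\label{eq:dv}
\end{align}
For real $q,\beta,\nu$, the process $\Theta=e^{qu+\nu\psi}S^\beta$ satisfies
\begin{equation}\label{eq:dTheta}
\begin{split}
\frac{\ud\Theta}\Theta={}&\sqrt\kappa\,\big(\nu(H-\one)-qG\big)\cdot\!\ud W+O\big(|H|(1+|G|+|H|)\big)\ud t\\
&+\Big[\tfrac12\big(\mathsf p(q)-\beta\big)|G|^2+\big((n+\kappa q)\nu-q\mu\big)\one\cdot G-\lambda(q,\beta,\nu)\Big]\ud t,
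\end{split}
\end{equation}
where $\mathsf p(q)=\kappa q^2+(2-\frac\kappa2)q$ and $\lambda(q,\beta,\nu)=qm_\kappa+\frac12n\beta+n\mu\nu-\frac12\kappa n\nu^2$.
\end{lem}

\begin{proof}
The addition formula gives $(c_k-c_l)\cot((\theta^k-\theta^l)/2)=c_kc_l+1$. Hence
\[
\sum_kc_k\Big(\sum_lc_l-b_k\Big)=\sum_kc_k^2-n(n-1).
\]
For $\phi=2\sum_k\log\sin((Z-\theta^k)/2)$, It\^o's formula therefore yields
\[
\ud\phi=\Big[(1-\tfrac\kappa4)\sum_kc_k^2-m_\kappa-\mu\sum_kc_k\Big]\ud t-\sqrt\kappa\sum_kc_k\ud W^k .
\]
Up to constants, $u=\Re\phi$ and $\psi=\Im\phi+\sum_kX_k$. This gives~\eqref{eq:du} and, since $\sum_kb_k=0$,
\[
\ud\psi=\big[n\,\one\cdot G-n\mu+\mu\,\one\cdot H-(2-\tfrac\kappa2)G\cdot H\big]\ud t+\sqrt\kappa\,(H-\one)\cdot\!\ud W .
\]
Combining these with~\eqref{eq:GH} gives~\eqref{eq:dv} and~\eqref{eq:dTheta}.
\end{proof}

The critical parameters are
\begin{equation}\label{eq:crit}
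q_*=\frac2\kappa,\qquad \beta_*=\frac8\kappa-1,\qquad \nu_*=\frac{q_*\mu}{n+\kappa q_*}.
\end{equation}
For these, the bracket in~\eqref{eq:dTheta} is constant, because $\mathsf p(q_*)=\beta_*$. A direct computation gives $\lambda(q_*,\beta_*,\nu_*)=n\xi$.

\section{Derivative estimates for small $\kappa$}\label{sec:small}

In this section, constants depend only on $n$, $\mu$, and a parameter $\eps\in(0,1/2]$. Put $Q=1+|b|^2$ on $\cT$, and $Q=\infty$ on $\partial\cT$. By~\eqref{eq:trig}, $Q$ is comparable to $\gap^{-2}$. For $R\ge1$, let $\cK_{R,\eps}$ be the set of drivers satisfying
\begin{align}
\sqrt{Q(\bt_t)}&\le\frac R{\ell_t}\Big(\frac{1+t}{\ell_t}\Big)^\eps,&&t>0,\label{eq:Ka}\\
|\bt_t-\bt_s|&\le R\sqrt{t-s}\,\Big(\frac{1+t}{\sqrt{t-s}}\Big)^\eps,&&0<t-s\le1,\label{eq:Kb}\\
|f_t'(\theta^j_t+\ii y)|&\le Re^{-nt}\frac y{y+\ell_t}\Big(\frac{1+t}y\Big)^\eps,&&t\ge0,\ 0<y\le1,\ 1\le j\le n.\label{eq:Kc}
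\end{align}

\subsection{From derivatives to curves}

The passage from derivative bounds to increments is standard; compare~\cite{JVL11}.

\begin{lem}\label{lem:Holder}
Every $\bt\in\cK_{R,\eps}$ has a trace. There is $C_1\ge1$, independent of $\eps$, such that
\[
|\bg(t)|\le CRe^{-nt}(1+t)^\eps,\qquad |\bg(t)-\bg(s)|\le CR^{C_1}e^{-nt}(1+t)^{C_1\eps}\,\delta(s,t)^{1-C_1\eps}
\]
for $0<t-s\le1$. The map $\bt\mapsto\bg$ is continuous on $\cK_{R,\eps}$ for locally uniform convergence.
\end{lem}

\begin{proof}
Integrating~\eqref{eq:Kc} shows that the trace exists and that
\begin{equation}\label{eq:tip}
|\gamma^j(t)-f_t(\theta^j_t+\ii y)|\le2Re^{-nt}\frac{y^2}{y+\ell_t}\Big(\frac{1+t}y\Big)^\eps .
\end{equation}
For fixed $y$, the path $t\mapsto f_t(\theta^j_t+\ii y)$ depends continuously on the driver, so~\eqref{eq:tip} gives the continuity claim. With $y=1$, \eqref{eq:tip} and~\eqref{eq:Koebe} give the first bound.

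For the second, take $y=\sqrt{t-s}$ and $\Xi=R((1+t)/y)^\eps$, and write $\delta=\delta(s,t)$. Since $y+\ell_s\ge\ell_t$, the right side of~\eqref{eq:tip} is at most $C\Xi e^{-nt}\delta$ at both times $s$ and $t$. We have $f_t(\theta_t^j+\ii y)=f_s(w')$ with $w'=h_s(h_t^{-1}(\theta_t^j+\ii y))$. By~\eqref{eq:height} and~\eqref{eq:Kb},
\[
y\le\Im w'\le Cy,\qquad |w'-\theta^j_s-\ii y|\le C\Xi y .
\]
The segment from $\theta^j_s+\ii y$ to $w'$ thus has hyperbolic diameter at most $C+2\log\Xi$. The distortion estimate and~\eqref{eq:Kc} give $|f_s(w')-f_s(\theta^j_s+\ii y)|\le C\Xi^{C_1}e^{-nt}\delta$. Finally, $y\ge\delta$.
\end{proof}

\subsection{Exponential tightness}

\begin{prop}\label{prop:tight}
For each $\eps\in(0,1/2]$ there are $\kappa_0,c,C>0$ such that
\[
\PP[\bt\notin\cK_{R,\eps}]\le(C/R)^{c/\kappa}\qquad\text{for all }\kappa\le\kappa_0,\ R\ge1,\ \bt_0\in\cTb .
\]
\end{prop}

\begin{proof}
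We may assume that $R$ is large and $\kappa\le1$.

\emph{Step 1: the gaps.} Write $\vartheta_{ij}=(\theta^j-\theta^i)/2$. Then
\[
|b|^2=2\sum_{i<j}(b_j-b_i)\cot\vartheta_{ij},\qquad b\cdot\nabla Q=-2\sum_{i<j}(b_j-b_i)^2\csc^2\vartheta_{ij}.
\]
By the Cauchy-Schwarz inequality, $b\cdot\nabla Q\le-c|b|^4$. By~\eqref{eq:trig}, we have $\one\cdot\nabla Q=0$, $|\nabla Q|^2\le CQ^3$, and $|\Delta Q|\le CQ^2$. So for $p\ge1$, the drift of $Q(\bt_t)^p$ is at most $pQ^p(C-cQ+C\kappa pQ)$. Take $p=c_1/\kappa$ with $c_1$ small. The drift is then at most $pQ^p(C-cQ)$.

Fix $s>0$ and put $x=(t-s)Q(\bt_t)$. For $t\in[s,s+3]$, the process $(t-s)^{p+1}Q(\bt_t)^p$ starts at $0$ and has drift at most $px^p(C-cx)\le C^p$. The maximal inequality gives
\[
\PP\Big[\sup_{t\in[s+\tau,s+3\tau]}\tau Q(\bt_t)\ge r\Big]\le3(C/r)^p,\qquad \tau\le1 .
\]
Apply this with $(s,\tau,r)=(2^{-m},2^{-m},cR^22^{\eps m})$ for $m\ge0$, and with $(s,\tau,r)=(m,1,cR^2m^{2\eps})$ for $m\ge1$. Once $\eps p\ge1$, the sum shows that~\eqref{eq:Ka} fails with probability at most $(C/R)^{c/\kappa}$.

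\emph{Step 2: the oscillation.} Under~\eqref{eq:Ka}, we have $\int_s^t|b|\le CR(1+t)^\eps(t-s)^{(1-\eps)/2}$. The norm
\[
\sup_{0<t-s\le1}\frac{|W_t-W_s|}{(1+t)^{\eps}(t-s)^{(1-\eps)/2}}
\]
is almost surely finite, so it has Gaussian tails by Fernique's theorem. Hence~\eqref{eq:Kb} also fails with probability at most $(C/R)^{c/\kappa}$.

\emph{Step 3: a maximal function.} Let $M=\int G\cdot\!\ud W$, so that $\langle M\rangle=A$. By~\eqref{eq:dv}, there is $C_0$ such that
\[
\mathcal R_{s,t}:=v_s-v_t+A_t-A_s-C_0(t-s)\le\sqrt\kappa\,(M_t-M_s)-\tfrac12(A_t-A_s).
\]
Define
\[
N(z)=\sup_{0\le s\le t<\tau_z}\exp\Big(\frac{\mathcal R_{s,t}}{2\kappa}-A_t\Big),\qquad \cN=\int_{[0,2\pi]\times(0,\infty)}\frac{N(z)}{(1+\Im z)^2}\ud^2z .
\]
Write $M_t=\sqrt\kappa\,\mathsf B_{A_t/\kappa}$ for a Brownian motion $\mathsf B$, and let $\tilde{\mathsf B}_a=\mathsf B_a-a/2$. Then
\[
N(z)\le\sum_{m\ge0}e^{-\kappa m}\exp\Big(\tfrac12\sup_{a\ge m}(\tilde{\mathsf B}_a-\tilde{\mathsf B}_m)+\tfrac12\sup_{m\le a\le m+1}(\tilde{\mathsf B}_m-\tilde{\mathsf B}_a)\Big).
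\]
The first supremum is exponentially distributed with mean one, and the second has Gaussian tails. By H\"older's inequality, $\EE N(z)\le C/\kappa$. Thus $\EE\cN\le C/\kappa$, and $\PP[\cN^\kappa>R]\le(C/R)^{1/\kappa}$.

\emph{Step 4: the derivative.} Assume~\eqref{eq:Ka}, \eqref{eq:Kb}, $\cN^\kappa\le R$, and $8\kappa\le\eps$. Fix $t,j,y$, and put $\ell=\ell_t$ and $\Xi=R((1+t)/y)^\eps$. We claim that
\begin{equation}\label{eq:claim}
|f_t'(\theta^j_t+\ii y)|\le C\,\Xi^{12n+6}e^{-nt}\frac y{y+\ell}.
\end{equation}
The proposition follows from this by replacing $R$ and $\eps$ with $cR^{1/(12n+6)}$ and $\eps/(12n+6)$.

If $y>\ell$, then $t<1$, and~\eqref{eq:crad} and~\eqref{eq:height} bound the left side of~\eqref{eq:claim} by $C$. So let $y\le\ell$, and let $U$ be the disk of radius $y/2$ around $\theta^j_t+\ii y$. For $z\in h_t^{-1}(U)$, \eqref{eq:height} gives $Y_0\le nt+C$. Then~\eqref{eq:der} gives $1/|h_t'(z)|\ge cye^{A_t}$. The set $h_t^{-1}(U)$ is disjoint from its $2\pi$-translates, and $N$ is $2\pi$-periodic. Changing variables in $\cN$, we find a point $z$ with
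\[
Z_t\in U\qquad\text{and}\qquad N(z)e^{A_t}\le C\cN(1+t)^2y^{-4}.
\]
Raising this to the power $2\kappa$, we obtain
\begin{equation}\label{eq:pathwise}
e^{v_s-v_t+A_t-A_s}\le C\,\Xi^2\qquad\text{for all }s\in I:=[t-\ell^2/2,\,t].
\end{equation}

For $s\in I$, we have $Y_s\le C\ell$, $\gap(\bt_s)\ge c\ell/\Xi$, and $|\bt_t-\bt_s|\le\Xi\ell$. By~\eqref{eq:GH}, $A_t-A_s\le2\log(S_s/S_t)\le C\Xi^2$. The Cauchy-Schwarz inequality then gives
\[
|\Re Z_t-\Re Z_s|\le\big(n(t-s)(A_t-A_s)\big)^{1/2}\le C\Xi\ell .
\]
On $I$, the quantity $D_k$ is comparable to $\dist(Z-\theta^k,2\pi\bZ)^2$. Therefore $D_k(t)\le C(D_k(s)+\Xi^2\ell^2)$.

Let $m=m(s)$ minimize $D_m(s)$. For $k\ne m$, the gap bound gives $D_k(s)\ge c\ell^2/\Xi^2$. Hence $D_k(t)\le C\Xi^4D_k(s)$ for $k\neq m$. If $m\ne j$, then also $D_m(t)\le C\Xi^4D_j(s)$, because $D_m(s)\le D_j(s)$. Since $D_j(t)\le CS_t^2$, in either case
\[
e^{v_t}\le C\prod_{k\ne j}D_k(t)\le C\,\Xi^{4n}\prod_{k\ne m}D_k(s)=C\,\Xi^{4n}e^{v_s}\frac{S_s^2}{D_m(s)}.
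\]
Together with~\eqref{eq:pathwise}, this gives
\[
\frac{D_m(s)}{S_s^2}\,e^{A_t-A_s}\le C\,\Xi^{4n+2},\qquad s\in I .
\]
Both factors on the left are bounded below by a constant, so each is at most $C\Xi^{4n+2}$. By~\eqref{eq:GH}, we get $-\partial_sS_s^2\ge2S_s^2/D_m(s)\ge c\,\Xi^{-4n-2}$ on $I$.

Now let $s$ be the left endpoint of $I$. We have shown that $S_s\ge c\ell\,\Xi^{-2n-1}$. Moreover,
\[
|f_s'(Z_s)|\le Ce^{-ns}(\ell/Y_s)^3 .
\]
For $t\ge1$ this is~\eqref{eq:Koebe}. For $t\le1$ it follows from~\eqref{eq:crad} and $Y_s\le Y_0\le C\ell$. By~\eqref{eq:der},
\[
|f_t'(Z_t)|=|f_s'(Z_s)|\,\frac{S_t}{S_s}\,e^{n(t-s)+A_t-A_s}\le C\,\Xi^{12n+6}e^{-nt}\,\frac y\ell .
\]
The distortion estimate in $U$ yields~\eqref{eq:claim}.
\end{proof}

\section{Escape estimates and transience}\label{sec:escape}

Fix $\kappa\in(0,8)$. In this section, constants may depend on $\kappa$, $n$, $\mu$, and the parameters in each statement.

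\subsection{The upper bound}

We add two observables. The first decays at the correct rate, and the second is large when $Z$ is near a tip.

\begin{lem}\label{lem:super}
Let $0\le\lambda<n\xi$. There are $\beta,q,\eta,p>0$, $q'>\beta/2$, and $\nu\in\bR$ such that, for every $z\in\bH$,
\[
\Phi_t(z)=e^{\lambda t-pB_t}S_t^\beta\big(e^{qu_t+\nu\psi_t}+\eta\,e^{-q'u_t}\big)
\]
is a local supermartingale on $[0,\tau_z)$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi^1+\eta\Phi^2$. The polynomial $\mathsf p$ is increasing at $q_*$. So we can choose $\beta\in(0,\beta_*)$ and $q>0$ close to $\beta_*$ and $q_*$ such that, with $\nu=q\mu/(n+\kappa q)$,
\[
\mathsf p(q)<\beta\qquad\text{and}\qquad\lambda(q,\beta,\nu)>\lambda .
\]
For any $\eps>0$, the error term in~\eqref{eq:dTheta} is at most $\eps(1+|G|^2)+C_\eps|H|^2$. Thus, for large $p$, the drift of $\Phi^1$ is at most $-c\,\Phi^1$.

Since $\beta<\beta_*$, we have $\mathsf p(-\beta/2)=\beta(\kappa(\beta+1)/4-1)<\beta$. Choose $q'>\beta/2$ with $\mathsf p(-q')<\beta$. For large $p$, the drift of $\Phi^2$ is at most $(C-c|G|^2-c|H|^2)\Phi^2$. This is negative unless $|G|$ and $|H|$ are bounded. In that case $u\ge-C$ by~\eqref{eq:GH}, and so $\Phi^2\le C\Phi^1$. The drift of $\Phi^2$ is therefore always at most $C\Phi^1$, and it suffices to take $\eta$ small.
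\end{proof}

\begin{prop}\label{prop:upper}
The trace exists almost surely. For each $\lambda<n\xi$ and all $s,L\ge0$,
\[
\PP\Big[\sup_{t\ge s+L}|\bg(t)|>2e^{-ns}\,\Big|\,\cF_s\Big]\le Ce^{-\lambda L}.
\]
\end{prop}

\begin{proof}
We may assume $\lambda\ge0$. Fix a small $a>0$. For $k\ge1$ and $y=2^{-k}$, let $E_{k,L}$ be the event that
\[
y\,|f_t'(\theta^j_t+\ii y)|>ak^{-2}\qquad\text{for some }t\ge L\text{ and some }j .
\]
Suppose that this happens, and let $U$ be the disk of radius $y/2$ around $\theta^j_t+\ii y$. The map $f_t$ is univalent on $U$. By Koebe's $1/4$-theorem, $f_t(U)\subset\Omega_t\setminus\{0\}$ contains a disk of radius $ak^{-2}/8$.

Let $e^{\ii z}$ lie in the concentric disk of half that radius. Its distance from $\partial\Omega_t\cup\{0\}$ is at least $ck^{-2}$. Hence $\Phi_0(z)\le Ck^C$, and $e^{B_t}\le Ck^2$ by~\eqref{eq:crad}. Since $Z_t\in U$ modulo $2\pi$, we have $S_t\ge cy$ and $e^{u_t}\le Cy^2$. Therefore
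\[
\Phi_t(z)/\Phi_0(z)\ge x:=c\,k^{-C}\,2^{(2q'-\beta)k}\,e^{\lambda L}.
\]
So on $E_{k,L}$, the set of points $e^{\ii z}\in\bD$ with $\sup_t\Phi_t(z)/\Phi_0(z)\ge x$ has area at least $ck^{-4}$. By the maximal inequality and Fubini's theorem, its expected area is at most $\pi/x$. As $2q'>\beta$, we conclude that
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\PP[E_{k,L}]\le Ce^{-\lambda L}.
\end{equation}

Off $E_{k,L}$, the distortion estimate gives
\[
\int_{2^{-k}}^{2^{1-k}}|f_t'(\theta^j_t+\ii y)|\ud y\le Cak^{-2}\qquad\text{for all }t\ge L,
\]
with $C$ independent of $a$. Taking $L=0$, the Borel-Cantelli lemma shows that the trace exists. By~\eqref{eq:Koebe}, $|f_t(\theta^j_t+\ii)|\le e^{-nt}$. So if $a$ is small, $L\ge3$, and none of the $E_{k,L}$ occurs, then $\sup_{t\ge L}|\bg(t)|<1/2$. Apply this and~\eqref{eq:sum} to the shifted driver $\bt_{s+\cdot}$, and use~\eqref{eq:shift} and~\eqref{eq:Koebe}.
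\end{proof}

\subsection{The lower bound}

We follow a point $z$ close to the boundary, keep it between two curves for time $L$, and then bring one curve near it. The pair $(X,Y)$, with $X=(X_1,\dots,X_n)$, is a Markov process, and
\begin{equation}\label{eq:dX}
\ud X=\big((\one\cdot G-\mu)\one-b\big)\ud t-\sqrt\kappa\ud W .
\end{equation}
Let $\mathcal O=\{x\in\bR^n:0<x_n<\dots<x_1<2\pi\}$. Let $x^*\in\partial\mathcal O$ be the point with $x^*_k=2\pi(n-k)/n$. We begin with the final approach.

\begin{lem}\label{lem:approach}
There is $r\in(0,1/4)$ such that, if $|X(0)-x^*|\le r$ and $Y_0\le r$, then
\[
\PP[B_t=2\text{ for some }t\le1\text{ with }t<\tau_z]\ge c\,S_0^{\beta_*}.
\]
\end{lem}

\begin{proof}
The constants in this proof do not depend on $r$. Let $\sigma$ be the first time at which $B_t=2$, or $|X-x^*|=1/n$, or $t=1$, or $A_t=A_{\max}$. Here $A_{\max}$ is a large number depending on $v_0$. By~\eqref{eq:GH}, $\sigma<\tau_z$. Up to time $\sigma$, the drift $b$ is bounded, $D_k\ge c$ for $k\ne n$, and $D_n\ge S^2/3$. Hence $v\ge-C$ and $D_n\le Ce^u$.

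Let $M=\int G\cdot\!\ud W$, and let $\cE$ be the stochastic exponential of $\frac12\beta_*\sqrt\kappa\,M$. Put $a=2-\kappa/4=\kappa\beta_*/4>0$. By~\eqref{eq:dv}, for $t\le\sigma$,
\begin{equation}\label{eq:Green}
\log\cE_t=\tfrac12\beta_*(v_0-v_t)+O\Big(1+\int_0^t|G|\Big).
\end{equation}
Let $\PP^*$ have density $\cE_\sigma$. Let $W^*$ be the $\PP^*$-Brownian motion given by Girsanov's theorem, and let $M^*=\int G\cdot\!\ud W^*$. Then
\[
v_t-v_0=-aA_t-\sqrt\kappa\,M^*_t+O\Big(1+\int_0^t|G|\Big).
\]
For $K$ large and $r$ small, the following event has $\PP^*$-probability at least $1/2$:
\[
-\sqrt\kappa\,M_t^*\le K+aA_t/4\ \text{ for }t\le\sigma,\qquad \sqrt\kappa\,|W^*_t|\le\sqrt r\ \text{ for }t\le r^{3/2}.
\]
We work on this event. As $C|G|\le a|G|^2/4+C'$, we have $v_t\le v_0-aA_t/2+C$. Since $v\geq -C$, this gives $A_\sigma<A_{\max}$ for a suitable $A_{\max}$.

By~\eqref{eq:GH}, $u_t-u_0\le v_t-v_0-A_t$. Since $e^{u_0}\le Cr^2$, it follows that $D_n\le Cr^2e^{-A}$. Using $2\le D_n(1+|G|^2+|H|^2)$, we get
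\[
\int_0^\sigma e^{A/2}\ud t\le Cr^2\int_0^\sigma e^{-A/2}(\ud t+\ud A+\ud B)\le Cr^2 .
\]
Thus $\sigma\le Cr^2$. By the Cauchy-Schwarz inequality,
\[
\int_0^\sigma|G|\ud t\le\Big(\int_0^\sigma e^{-A/2}\ud A\Big)^{1/2}\Big(\int_0^\sigma e^{A/2}\ud t\Big)^{1/2}\le Cr .
\]
Under $\PP^*$, the drift of $X$ is $O(1+|G|)$, so $X$ moves by $O(\sqrt r)$ before time $\sigma$. For small $r$, the only remaining possibility is $B_\sigma=2$. Finally, \eqref{eq:Green} gives $\cE_\sigma\le Ce^{\beta_*v_0/2}\le CS_0^{-\beta_*}$ on our event. Its $\PP$-probability is therefore at least $cS_0^{\beta_*}$.
\end{proof}

\begin{lem}\label{lem:wait}
Suppose that $\gap(\bt_0)\ge\delta_0$. There is a point $z$ with $Y_0\le r$ such that, for every $L\ge0$,
\[
\EE\big[S_L^{\beta_*};\ L<\tau_z,\ X(L)\in\mathcal O'\big]\ge c\,e^{-n\xi L}.
\]
Here $\mathcal O'$ is a compact subset of $\mathcal O$ that does not depend on $L$ or $\bt_0$.
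\end{lem}

\begin{proof}
Take $\Re z=(\theta_0^n+\theta^1_0+2\pi)/2$, so that $X(0)\in\mathcal O$. We will choose $\eps$, $a$, $K$, and $Y_0$ in this order. Set
\[
V=\eps\,\cU(\bt)-u,\qquad \sigma=\inf\{t:V_t\ge K+(2/a)\log(2+t)\}.
\]
Note that $V_0\le C$, uniformly in $Y_0\le r$. For $t\le\sigma$, we have $1/D_k\le3^ne^K(2+t)^{2/a}$, while $S_t\le S_0e^{-nt/2}$ by~\eqref{eq:GH}. So for $Y_0$ small enough, up to time $\sigma$,
\begin{equation}\label{eq:smallH}
|H|\le1,\qquad \cosh Y-1\le\tfrac12\min_kD_k,\qquad \int_0^\sigma|H|(1+|G|+|H|)\ud t\le1 .
\end{equation}
In particular, $z$ is not swallowed and $X$ stays in $\mathcal O$.

Let $\Theta$ be the observable with the parameters~\eqref{eq:crit}, and let $\cE$ be the stochastic exponential of the martingale term in~\eqref{eq:dTheta}. Since $\psi$ is bounded, $u_0\ge-C$, and $u\le C$, equations~\eqref{eq:dTheta} and~\eqref{eq:smallH} give
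\begin{equation}\label{eq:tilt}
\cE_L\le C\,(S_L/S_0)^{\beta_*}e^{n\xi L}\qquad\text{on }\{\sigma>L\}.
\end{equation}

Let $\PP^*$ have density $\cE_{L\wedge\sigma}$. Under $\PP^*$, the driver has the additional drift $-2G+O(1)$. By~\eqref{eq:du} and~\eqref{eq:dU}, the drifts of $u$ and $\cU$ become
\[
(3-\tfrac\kappa4)|G|^2+O(1+|G|)\qquad\text{and}\qquad-(2-\tfrac\kappa4)|\nabla\cU|^2+O\big(1+|\nabla\cU|(1+|G|)\big).
\]
Put $\Gamma=|G|^2+|\nabla\cU|^2$. For small $\eps$, the drift of $V$ is at most $C-c\Gamma$. Its quadratic variation has rate at most $C\Gamma$. So for small $a$, the drift of $e^{aV}$ is at most $(C-c\Gamma)e^{aV}$. By~\eqref{eq:GH} and~\eqref{eq:trig}, $V$ is bounded above when $\Gamma$ is bounded. Hence the drift of $e^{aV}$ is at most $C-e^{aV}$. These constants depend on $K$ and $Y_0$ only through the bound $|H|\le1$.

Optional stopping, applied to $(2+t)^{-2}e^{aV_t}$ and to $e^te^{aV_t}$, now gives
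\[
\PP^*[\sigma\le L]\le Ce^{-aK},\qquad \EE^*[e^{aV_L};\ \sigma>L]\le C .
\]
For large $K$, the event $\{\sigma>L,\ V_L\le K\}$ thus has $\PP^*$-probability at least $1/2$. On it, the gaps and the quantities $1-\cos X_k\ge D_k/2$ are bounded below at time $L$. So $X(L)$ lies in a fixed compact set $\mathcal O'\subset\mathcal O$. The claim follows from~\eqref{eq:tilt}.
\end{proof}

\begin{prop}\label{prop:lower}
For all $s,L\ge0$,
\[
\PP\Big[\max_{t\in[s+L,\,s+L+3]}|\bg(t)|\ge\tfrac18e^{-n(s+1)}\,\Big|\,\cF_s\Big]\ge c\,e^{-n\xi L}.
\]
\end{prop}

\begin{proof}
First suppose that $\gap(\bt_0)\ge\delta_0$, and take $z$ from Lemma~\ref{lem:wait}. On compact subsets of the convex set $\mathcal O$, the drifts of $X$ and $\log S$ are bounded, uniformly in $Y\le1$. Suppose that $X(L)\in\mathcal O'$. By~\eqref{eq:dX} and Girsanov's theorem, with conditional probability at least $c$, the process $X$ stays in a fixed compact subset of $\mathcal O$ during $[L,L+1]$ and ends within distance $r$ of $x^*$. In that case $S_{L+1}\ge cS_L$.

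Combining this with Lemmas~\ref{lem:approach} and~\ref{lem:wait}, we see that with probability at least $ce^{-n\xi L}$, there is $t\le L+2$ with $B_t=B_{L+1}+2$. Put $\zeta=e^{\ii z}$. By~\eqref{eq:crad} and Koebe's $1/4$-theorem,
\[
\dist(\zeta,\partial\Omega_t)\le4e^{-2}\dist(\zeta,\partial\Omega_{L+1})<\dist(\zeta,\partial\Omega_{L+1})\le1-|\zeta|\le r .
\]
A point $p\in\partial\Omega_t$ nearest to $\zeta$ therefore lies in $\Omega_{L+1}$ and satisfies $1/2\le|p|<1$. By Lemma~\ref{lem:trace}, the trace visits $p$ during $[L+1,L+2]$.

In general, \eqref{eq:entrance} gives $\gap(\bt_{s+1})\ge\delta_0$ with conditional probability at least $1/2$. Apply the above to $\bt_{s+1+\cdot}$, and use~\eqref{eq:shift} and~\eqref{eq:Koebe}.
\end{proof}

\subsection{Transience}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
For the upper bound in~\eqref{eq:escape}, we may assume $R\ge4$. Apply Proposition~\ref{prop:upper} with $e^{nL}=R/4$ and $s=T-L$. For the lower bound, apply Proposition~\ref{prop:lower} with $e^{nL}=8e^nR$ and $s=T-L$. The condition on $R$ ensures that $s\ge0$.

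Let $p>1/\xi$. The upper bound with $T=m\in\mathbb N$ and $R=m^p$ is summable in $m$ for small $\eps$. By the Borel-Cantelli lemma, almost surely $e^{nt}|\bg(t)|=O(t^p)$.

Let $0<p<1/\xi$, and put $L=(p/n)\log m$. The interval $[0,m]$ contains $\lfloor m/(L+3)\rfloor$ consecutive intervals of length $L+3$. By Proposition~\ref{prop:lower}, given the past, each of them contains a time with $e^{nt}|\bg(t)|\ge cm^p$ with probability at least $cm^{-p\xi}$. The probability that none does is at most $\exp(-cm^{1-p\xi}/\log m)$ for large $m$. This is summable, and~\eqref{eq:rate} follows.
\end{proof}

\section{The infinite-time LDP and its optimality}\label{sec:LDP}

\subsection{The LDP}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}, {\upshape(i)}$\Rightarrow${\upshape(ii)}]
Fix $\eps\in(0,1/2]$ with $C_1\eps\le\eps_*/2$. Let $\cK_R$ be the set of drivers in $\cK_{R,\eps}$ whose starting point has norm at most $R$. The conditions \eqref{eq:Ka}--\eqref{eq:Kc} are closed under locally uniform convergence, and~\eqref{eq:Kb} gives equicontinuity. So $\cK_R$ is compact.

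The trace is a continuous map from $\cK_R$ to $\mathcal C_{\varphi,\omega}$. Indeed, let $\bt^{(m)}\to\bt$ in $\cK_R$. By Lemma~\ref{lem:Holder} and~(i), the times $t\ge T$ contribute $O(T^{-\eps_*/2})$ to $\|\bg^{(m)}-\bg\|_{\varphi,\omega}$, uniformly in $m$. Likewise, the pairs with $\delta(s,t)\le\delta$ contribute $O(\delta^{\eps_*/2})$. The remaining part tends to zero by locally uniform convergence.

Consider the drivers that lie in $\cT$ at positive times and for which $b(\bt_t)$ is locally integrable. On this class, define
\[
\Psi(\bt)_t=\bt_t-\int_0^tb(\bt_s)\ud s-\mu t\one .
\]
If $\Psi(\bt)=\Psi(\bt')$, then $|\bt_t-\bt'_t|$ starts at $0$ and is non-increasing, by convexity of $\cU$. So $\Psi$ is injective. It is continuous on $\cK_R$ by~\eqref{eq:Ka} and dominated convergence. Hence it is a homeomorphism from $\cK_R$ onto a compact set $\cW_R\subset C([0,\infty),\bR^n)$. For $x\in\bigcup_R\cW_R$, let $\cS(x)$ be the trace of $\Psi^{-1}(x)$. Then $\cS$ is continuous on each $\cW_R$.

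For the solution of~\eqref{eq:SDE} started at $\bt_0^\kappa\to\bt_0$, we have $\Psi(\bt)=\bt^\kappa_0+\sqrt\kappa\,W$. By the theorems of Schilder and Dawson-G\"artner~\cite[Theorems~5.2.3 and~4.6.1]{DZ}, these paths satisfy an LDP for locally uniform convergence. The good rate function is $I(x)=\frac12\int_0^\infty|\dot x|^2$ for locally absolutely continuous $x$ with $x_0=\bt_0$, and $I(x)=\infty$ otherwise.

By Proposition~\ref{prop:tight}, for small $\kappa$ these paths almost surely lie in $\bigcup_R\cW_R$, and the hypothesis of Lemma~\ref{lem:transfer} holds. In particular, $\PP^\kappa$ is a Borel measure carried by a $\sigma$-compact subset of $\mathcal C_{\varphi,\omega}$. The lemma gives the LDP, with good rate function $\inf\{I(x):\cS(x)=\bg\}$.

It remains to identify this function. The energy of a driver $\bt$ is $I(\Psi(\bt))$. If it is finite, then $\Psi(\bt)\in\cW_R$ for some $R$ by Lemma~\ref{lem:transfer}, and so $\bt\in\cK_R$ by injectivity. As the trace determines the driver, the rate function is $J$.
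\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LDP}]
It suffices to dominate each seminorm by a norm satisfying~(i). For~(a), take $\varphi(t)=(1+t)^{-\eps}$ and $\omega\equiv1$. For~(b), take $\varphi(t)=e^{-nt}$. Use $\omega(\delta)=\delta^{2\alpha}$ and $\delta(s,t)\le\sqrt{t-s}$ in the first case, and $\omega(\delta)=\delta^\alpha$ in the second.

For~(c), take $\varphi(t)=e^{-nt/2}$ and $\omega(\delta)=\delta^{1/p}$. On $[0,1]$ we have $\delta(s,t)\le2(\sqrt t-\sqrt s)$. Hence the $p$-variation on $[m,m+1]$ is at most $Ce^{-nm/2}\|\bg\|_{\varphi,\omega}$ for each $m\ge0$. Now sum over $m$.
\end{proof}

\subsection{Optimality}

For the modulus, we use two known facts.

\begin{thmA}[Healey and Lawler~\cite{HL21}; Beffara~\cite{Bef08}]\label{thm:dim}
Let $\kappa\in(0,4]$, $\mu=0$, and $\bt_0\in\cT$. On bounded time intervals, $\PP^\kappa$ is absolutely continuous with respect to the law of $n$ independent radial $\SLE_\kappa$ curves in the common parameterization. Almost surely, every nontrivial initial segment of a radial $\SLE_\kappa$ curve lies in $\bD$, apart from its starting point, and has Hausdorff dimension $1+\kappa/8$.
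\end{thmA}

Beffara's theorem is stated for chordal SLE. It carries over by scaling and the local equivalence of the radial and chordal laws.

\begin{proof}[End of the proof of Theorem~\ref{thm:LDP}]
Clearly (ii) implies (iii). Assume (iii), and work on the event $\|\bg\|_{\varphi,\omega}<\infty$. Since $\varphi$ is non-increasing,
\[
\varphi(T)\max_{t\le T}e^{nt}|\bg(t)|\le\|\bg\|_{\varphi,\omega}.
\]
By~\eqref{eq:rate}, $\varphi(T)\le T^{-1/\xi+o(1)}$. This is the condition on $\varphi$ in~(i).

Next, $\bt_1\in\cT$ almost surely. By Girsanov's theorem, on bounded time intervals the laws of the driver for different $\mu$ are equivalent. Applying Theorem~\ref{thm:dim} to $\bt_{1+\cdot}$ and using~\eqref{eq:shift}, we see that $\gamma^1[1,2]$ almost surely has dimension $1+\kappa/8$.

Choose $\eps\in(0,1)$ with $1/(1-\eps)<1+\kappa/8$. Suppose that $\omega(\delta_m)\le\delta_m^{1-\eps}$ along a sequence $\delta_m\to0$. Then $\gamma^1[1,2]$ is covered by $\lceil1/\delta_m\rceil$ sets of diameter $O(\delta_m^{1-\eps})$. Its dimension is then at most $1/(1-\eps)$, a contradiction. So $\omega(\delta)>\delta^{1-\eps}$ for all small $\delta$. As $\omega$ is positive and non-decreasing, (i) follows.
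\end{proof}

\appendix
\section{Transfer of LDPs via compact sets}

The following variant of the contraction principle is close to \cite[Lemma~C.1]{AP25}. We include its short proof.

\begin{lem}\label{lem:transfer}
Let the random elements $x_\kappa$ of a metric space satisfy an LDP with good rate function $I$. Let $(\cW_R)_{R\ge1}$ be increasing compact sets such that $x_\kappa\in\bigcup_R\cW_R$ almost surely and
\[
M_R:=-\limsup_{\kappa\to0+}\kappa\log\PP[x_\kappa\notin\cW_R]\longrightarrow\infty\qquad\text{as }R\to\infty .
\]
Let $\cS$ map $\bigcup_R\cW_R$ to a metric space, and suppose that $\cS$ is continuous on each $\cW_R$. Then $\{I<M_R\}\subset\cW_R$, and $\cS(x_\kappa)$ satisfies an LDP with good rate function $J(y)=\inf\{I(x):\cS(x)=y\}$.
\end{lem}

\begin{proof}
The LDP lower bound for the complement of $\cW_R$ shows that $I\ge M_R$ there. Hence $\cS$ is continuous on each compact set $\{I\le M\}$. It follows that $\{J\le M\}=\cS(\{I\le M\})$ is compact.

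If $F$ is closed, then so is $\cW_R\cap\cS^{-1}(F)$. Therefore
\[
\limsup_{\kappa\to0+}\kappa\log\PP[\cS(x_\kappa)\in F]\le-\min\Big(\inf_FJ,\ M_R\Big),
\]
and we let $R\to\infty$.

Let $O$ be open, and let $x$ satisfy $I(x)<\infty$ and $\cS(x)\in O$. Choose $R$ with $M_R>I(x)$, and an open set $O'\ni x$ with $\cS(O'\cap\cW_R)\subset O$. Then
\[
\PP[\cS(x_\kappa)\in O]\ge\PP[x_\kappa\in O']-\PP[x_\kappa\notin\cW_R].
\]
Since $M_R>I(x)$, this gives $\liminf_{\kappa\to0+}\kappa\log\PP[\cS(x_\kappa)\in O]\ge-I(x)$.
\end{proof}

\begin{thebibliography}{CHW26}
\small
\bibitem[AHP24]{AHP24} O.~Abuzaid, V.~O.~Healey, and E.~Peltola. Large deviations of Dyson Brownian motion on the circle and multiradial $\SLE_{0+}$. arXiv:2407.13762.
\bibitem[AHP26]{AHP26} O.~Abuzaid, V.~O.~Healey, and E.~Peltola. Multiradial Schramm-Loewner evolution: Infinite-time large deviations and transience. arXiv:2604.13387.
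\bibitem[AP25]{AP25} O.~Abuzaid and E.~Peltola. Large deviations of $\SLE_{0+}$ variants in the capacity parameterization. arXiv:2503.02795.
\bibitem[Bef08]{Bef08} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36:1421--1452, 2008.
\bibitem[CHW26]{CHW26} M.~Chen, C.~Huang, and H.~Wu. Multi-time Loewner energy: rate function for large deviation. arXiv:2602.20642.
\bibitem[CL01]{CL01} E.~C\'epa and D.~L\'epingle. Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited. \emph{ESAIM Probab. Stat.} 5:203--224, 2001.
\bibitem[Dup04]{Dup04} B.~Duplantier. Conformal fractal geometry and boundary quantum gravity. In \emph{Fractal geometry and applications}, Proc. Sympos. Pure Math. 72, Part~2. AMS, 2004.
\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large deviations techniques and applications}. Second edition, Springer, 1998.
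\bibitem[FL15]{FL15} L.~S.~Field and G.~F.~Lawler. Escape probability and transience for SLE. \emph{Electron. J. Probab.} 20, 2015.
\bibitem[Gus22]{Gus22} V.~Guskov. A large deviation principle for the Schramm-Loewner evolution in the uniform topology. arXiv:2209.00673.
\bibitem[HL21]{HL21} V.~O.~Healey and G.~F.~Lawler. $N$-sided radial Schramm-Loewner evolution. \emph{Probab. Theory Related Fields} 181:451--488, 2021.
\bibitem[HPW25]{HPW25} C.~Huang, E.~Peltola, and H.~Wu. Multiradial SLE with spiral: resampling property and boundary perturbation. arXiv:2509.22045.
\bibitem[JVL11]{JVL11} F.~Johansson Viklund and G.~F.~Lawler. Optimal H\"older exponent for the SLE path. \emph{Duke Math. J.} 159:351--383, 2011.
\bibitem[KK20]{KK20} M.~Katori and S.~Koshida. Three phases of multiple SLE driven by non-colliding Dyson's Brownian motions. arXiv:2011.10291.
\bibitem[Law13]{Law13} G.~F.~Lawler. Continuity of radial and two-sided radial SLE at the terminal point. In \emph{In the tradition of Ahlfors-Bers, VI}, Contemp. Math. 590. AMS, 2013.
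\bibitem[Pom92]{Pom92} Ch.~Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.
\bibitem[PW24]{PW24} E.~Peltola and Y.~Wang. Large deviations of multichordal $\SLE_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. \emph{J. Eur. Math. Soc.} 26:469--535, 2024.
\bibitem[RS05]{RS05} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161:883--924, 2005.
\bibitem[SW05]{SW05} O.~Schramm and D.~B.~Wilson. SLE coordinate changes. \emph{New York J. Math.} 11:659--669, 2005.
\bibitem[Yua21]{Yua21} Y.~Yuan. Refined regularity of SLE. arXiv:2109.12992.
\end{thebibliography}

\end{document}
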